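\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times,mathptmx}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{RemIntro}[ThmIntro]{Remark}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Low energy nodal solutions without rescaling]{Lane Emden problems:
the limit of low energy nodal solutions without rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_p$ be nodal solutions of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
in a smooth bounded planar domain, with $p\int_\Omega|\nabla u_p|^2\to16\pi e$ as
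$p\to+\infty$. We give a short proof of the theorem of Grossi, Grumiau and
Pacella that describes the limit of $pu_p$ as a difference of two Green's
functions. The proof uses no rescaling, no classification of entire solutions,
no Morse index and no comparison of the two peaks.

The original theorem also asserts that the nodal line reaches $\partial\Omega$.
We prove this when $\partial\Omega$ is connected, and we show that it is false in
a suitable doubly connected domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sign changing solutions of
\begin{equation}\tag{$\mathcal P_p$}\label{P}
\left\{
\begin{aligned}
-\Delta u&=|u|^{p-1}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
for large $p$, where $\Omega\subset\IR^2$ is a smooth bounded domain.

For positive ground states, X.~Ren and J.~Wei \cite{RW1,RW2} proved concentration
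at one point. Adimurthi and M.~Grossi \cite{AG} then showed, by rescaling to the
Liouville equation, that the maximum tends to $\sqrt e$; see \cite{DGIP,T} for
positive solutions of higher energy. A least energy nodal solution exists by
A.~Castro, J.~Cossio and J.~M.~Neuberger \cite{CCN}. It has two nodal domains and
Morse index two by T.~Bartsch and T.~Weth \cite{BW}. Nodal solutions with two
opposite peaks were constructed by P.~Esposito, M.~Musso and A.~Pistoia
\cite{EMP}.

M.~Grossi, C.~Grumiau and F.~Pacella \cite{GGP} determined the limit of the nodal
solutions with $p\int_\Omega|\nabla u_p|^2\to16\pi e$ under two further
hypotheses. The first, called $(B)$, is that $p(\max u_p+\min u_p)$ has a finite
limit. The second is that the positive part of $u_p$ has Morse index one in its
nodal domain. Their proof rescales at both peaks, identifies the profiles by the
classification of \cite{CL}, and uses the Morse index to control their tails.
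Z.~Chen, Z.~Cheng and H.~Zhao \cite{CCZ1} gave a proof without the two
hypotheses; their analysis, summarized in \cite[Section 2]{CCZ2}, also involves
the Liouville profiles. In \cite{CCZ2} they showed that the quantity in $(B)$ is
always bounded.

Our purpose is to reach the limit directly. We assume only that $u_p$ are nodal
solutions of \eqref{P} with
\begin{equation}\tag{A}\label{A}
\limsup_{p\to+\infty}\ p\int_\Omega|\nabla u_p|^2\le16\pi e .
\end{equation}
We put $u_p^\pm:=\max(\pm u_p,0)$, so that both parts are nonnegative, and we
choose a maximum point $x_p^\pm$ of $u_p^\pm$. Throughout, $p\to+\infty$ along a
sequence for which $x_p^\pm\to x^\pm\in\overline\Omega$. Every sequence has a
subsequence of this kind.

\begin{ThmIntro}\label{T1}
If \eqref{A} holds, then $\norm{u_p^\pm}_\infty\to\sqrt e$ and, as measures on
$\overline\Omega$,
\[
p|\nabla u_p^\pm|^2\rightharpoonup8\pi e\,\delta_{x^\pm},\qquad
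p(u_p^\pm)^p\rightharpoonup8\pi\sqrt e\,\delta_{x^\pm}.
\]
\end{ThmIntro}

Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Green's function of $\Omega$
and let $\nu$ be the outer normal. The nodal line $NL_p$ is the closure of
$\{x\in\Omega:u_p(x)=0\}$.

\begin{ThmIntro}\label{T2}
If \eqref{A} holds, then $x^+$ and $x^-$ are distinct points of $\Omega$ and
\[
pu_p\to8\pi\sqrt e\,\bigl(G(\cdot,x^+)-G(\cdot,x^-)\bigr)
\quad\text{in }C^2_{\rm loc}(\overline\Omega\setminus\{x^+,x^-\}).
\]
With derivatives taken in the first variable, for $i=1,2$,
\begin{equation}\label{system}
\left\{
\begin{aligned}
\frac{\partial G}{\partial x_i}(x^+,x^-)-\frac{\partial H}{\partial x_i}(x^+,x^+)&=0,\\
\frac{\partial G}{\partial x_i}(x^-,x^+)-\frac{\partial H}{\partial x_i}(x^-,x^-)&=0.
\end{aligned}
\right.
\end{equation}
For large $p$, $\partial_\nu u_p$ takes both signs on $\partial\Omega$. If
$\partial\Omega$ is connected, then $NL_p$ intersects $\partial\Omega$ for large
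$p$.
\end{ThmIntro}

\begin{RemIntro}
These statements contain Theorems 8 and 9 of \cite{GGP} (arXiv numbering), under
weaker hypotheses, with one exception. There, and in \cite[Section 2]{CCZ2}, the
nodal line is said to intersect $\partial\Omega$ in every domain. The argument
given is that otherwise $\partial_\nu u_p$ would have one sign on
$\partial\Omega$. This needs $\partial\Omega$ to be connected, since the sign
could differ from one component to another.
\end{RemIntro}

The restriction cannot be removed, even under all the hypotheses of \cite{GGP}.

\begin{ThmIntro}\label{T3}
There is a smooth, bounded, doubly connected domain in which, for all large $p$,
the nodal line of every least energy nodal solution is disjoint from the
boundary.
\end{ThmIntro}

The proof of Theorem~\ref{T1} rests on the inequality
\[
s^p\le \exp\Bigl(\frac{ps^2}{2e}\Bigr),\qquad\text{with equality only at }s=\sqrt e .
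\]
When $p\int|\nabla w|^2=8\pi e$, the function $\exp(pw^2/2e)$ is exactly the
critical exponential of J.~Moser \cite{M}. So $pw^p$ is negligible if the energy
is smaller. At the critical energy it is negligible wherever $w$ is not close to
$\sqrt e$. The first fact locates the concentration. The second gives both the
height and the mass of each peak, and replaces the blow-up analysis.

Several ingredients are borrowed. The link between $8\pi e$ and Moser's
inequality is due to Ren and Wei \cite{RW1}, and the localization in
Section~\ref{S3} is that of P.-L.~Lions \cite[Section I.7]{L}. Q.~Guo and Y.~Pu
\cite[Section 2]{GP} recently obtained concentration with threshold $8\pi e$ for
positive solutions of the Lane Emden system, also without rescaling. The use of
Pohozaev identities and of the total flux in Section~\ref{S5} follows \cite{GGP}.
We know the device of moving the center of the Pohozaev identity along the normal
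from \cite{RoW,DIP}. The domain of Theorem~\ref{T3} is in the spirit of the
examples of closed nodal lines for second eigenfunctions \cite{HHN,FL}. We are not
aware of an earlier use of the equality case above in this problem.

Section~\ref{S2} contains the exponential estimate. Theorem~\ref{T1} is proved in
Sections~\ref{S3} and~\ref{S4}, and Theorem~\ref{T2} in Section~\ref{S5}. These
proofs use only Schwarz symmetrization and linear elliptic theory.
Section~\ref{S6} proves Theorem~\ref{T3} and is not needed for the rest.

\section{Setting and estimates}\label{S2}

We write $\G f(x):=\int_\Omega G(x,y)f(y)\,dy$. The function $G$ is continuous on
$\overline\Omega\times\overline\Omega$ off the diagonal, vanishes when one of its
arguments is on $\partial\Omega$, and satisfies
$0\le G(x,y)\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|}$. Hence
$\G$ is bounded from $L^1$ to $L^2$, and from $L^q$ to $C(\overline\Omega)$ for
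every $q>1$.

We need only the elementary, subcritical case of Moser's inequality: for
$w\in H^1_0(\Omega)$ and $\alpha>0$,
\begin{equation}\label{moser}
\int_\Omega e^{\alpha w^2}\le\frac{|\Omega|}{1-\theta}\qquad\text{if}\quad
\theta:=\frac{\alpha}{4\pi}\norm{\nabla w}_2^2<1 .
\end{equation}
Indeed, by Schwarz symmetrization we may take $w$ radial in a disc of radius $R$
and area $|\Omega|$. The Cauchy--Schwarz inequality gives
$w(r)^2\le\frac1{2\pi}\norm{\nabla w}_2^2\log\frac Rr$. Thus
$e^{\alpha w^2}\le(R/r)^{2\theta}$, and integration yields \eqref{moser}.

\begin{Lem}\label{key}
Let $0\le w_p\in H^1_0(\Omega)$ and $L:=\limsup p\norm{\nabla w_p}_2^2$.
\begin{enumerate}
\item[(a)] If $L<8\pi e$, then $pw_p^p\to0$ in $L^q(\Omega)$ for some $q>1$.
\item[(b)] If $L\le8\pi e$ and $\delta>0$, then
$pw_p^p\,\mathbf 1_{\{|w_p-\sqrt e|\ge\delta\}}\to0$ in $L^q(\Omega)$ for some
$q>1$.
\end{enumerate}
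\end{Lem}

\begin{proof}
Let $F:=[0,\infty)$ in case (a) and $F:=\{s\ge0:|s-\sqrt e|\ge\delta\}$ in case
(b). Put $\kappa:=\sup_{F\setminus\{0\}}s^{-2}\log s>0$. The function
$s^{-2}\log s$ increases up to $s=\sqrt e$, where it equals $\frac1{2e}$, and then
decreases. So $\kappa L<4\pi$ in both cases. Choose $q>1$ and $\alpha>q\kappa$
with $\alpha L<4\pi$. Treating $s\le\frac12$ and $s\ge\frac12$ separately, we get
\[
s^q\le e^{\alpha s^2-\eta}\quad\text{on }F,\qquad
\eta:=\min\Bigl(\log2,\frac{\alpha-q\kappa}4\Bigr)>0 .
\]
By \eqref{moser}, for large $p$,
\[
\int_{\{w_p\in F\}}(pw_p^p)^q\le p^qe^{-\eta p}\int_\Omega e^{\alpha pw_p^2}
\le Cp^qe^{-\eta p}\to0 .\qedhere
\]
\end{proof}

We now turn to the solutions, and set $f_p^\pm:=p(u_p^\pm)^p$. Testing \eqref{P}
with $u_p^\pm$ gives
\begin{equation}\label{nehari}
p\int_\Omega|\nabla u_p^\pm|^2=p\int_\Omega(u_p^\pm)^{p+1}=\int_\Omega f_p^\pm u_p^\pm .
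\end{equation}
By Poincar\'e's inequality, \eqref{nehari} implies
$\norm{u_p^\pm}_\infty^{p-1}\ge\lambda_1(\Omega)$, so that
\begin{equation}\label{height}
\liminf u_p^\pm(x_p^\pm)\ge1 .
\end{equation}
By H\"older's inequality and \eqref{A},
\[
\norm{f_p^\pm}_1\le(p|\Omega|)^{\frac1{p+1}}
\Bigl(p\int_\Omega|u_p|^{p+1}\Bigr)^{\frac p{p+1}}\le C.
\]
Since $pu_p=\G f_p^+-\G f_p^-$, we conclude that
\begin{equation}\label{basic}
0\le pu_p^\pm\le\G f_p^\pm,\qquad\norm{f_p^\pm}_1\le C,\qquad
\norm{u_p}_2\le C/p .
\end{equation}

\section{Concentration of the energy}\label{S3}

\begin{Lem}\label{reg}
Fix a sign, a point $x_0\in\overline\Omega$ and $r>0$. If
\[
\limsup\ p\int_{\Omega\cap B(x_0,3r)}|\nabla u_p^\pm|^2<8\pi e,
\]
then $pu_p^\pm$ is uniformly bounded in $\Omega\cap B(x_0,r)$.
\end{Lem}

\begin{proof}
Take $\varphi\in C^\infty_0(B(x_0,3r))$ with $0\le\varphi\le1$ and $\varphi=1$ on
$B(x_0,2r)$. Since $\sqrt p\,\norm{u_p}_2\to0$ by \eqref{basic},
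Lemma~\ref{key}(a) applies to $w_p=\varphi u_p^\pm$. Hence $f_p^\pm\to0$ in
$L^q(\Omega\cap B(x_0,2r))$ for some $q>1$. For $x\in B(x_0,r)$, the contribution
of $B(x_0,2r)$ to $\G f_p^\pm(x)$ therefore tends to zero uniformly. The remaining
contribution is at most $C_r\norm{f_p^\pm}_1$. We conclude by \eqref{basic}.
\end{proof}

\begin{Prop}\label{conc}
We have $p|\nabla u_p^\pm|^2\rightharpoonup8\pi e\,\delta_{x^\pm}$. On each
compact subset of $\overline\Omega\setminus\{x^\pm\}$, $pu_p^\pm$ is uniformly
bounded and $f_p^\pm\to0$ uniformly.
\end{Prop}

\begin{proof}
By \eqref{height}, the conclusion of Lemma~\ref{reg} fails at $x_0=x^\pm$ along
every subsequence. Hence, for both signs and every $r>0$,
\[
\liminf\ p\int_{\Omega\cap B(x^\pm,r)}|\nabla u_p^\pm|^2\ge8\pi e .
\]
These two amounts exhaust the energy allowed by \eqref{A}, which proves the first
assertion. Lemma~\ref{reg} now applies to $u_p^\pm$ at every $x_0\ne x^\pm$. So
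$u_p^\pm\le C/p$ and $f_p^\pm\le p(C/p)^p$ on the compact sets in question.
\end{proof}

\section{$L^\infty$-estimates and masses}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix a sign and write $w_p=u_p^\pm$, $f_p=f_p^\pm$. Given $\delta>0$, let
$g_p:=f_p\mathbf 1_{\{|w_p-\sqrt e|\ge\delta\}}$. By Proposition~\ref{conc} and
Lemma~\ref{key}(b), $g_p\to0$ in $L^q(\Omega)$ for some $q>1$. Thus
$\G g_p\to0$ uniformly.

In the open set $\{w_p>\sqrt e+\delta\}$ the function $pw_p-\G g_p$ is harmonic,
and on the boundary of this set it is at most $p(\sqrt e+\delta)$. The maximum
principle gives $w_p\le\sqrt e+\delta+o(1)$ in $\Omega$. As $\delta$ is arbitrary,
$\limsup\norm{w_p}_\infty\le\sqrt e$.

In particular $w_p$ is bounded, so
\[
\Bigl|\int_\Omega f_pw_p-\sqrt e\int_\Omega f_p\Bigr|
\le\delta\norm{f_p}_1+C\norm{g_p}_1\le C\delta+o(1).
\]
By \eqref{nehari} and Proposition~\ref{conc}, $\int f_pw_p\to8\pi e$. Therefore
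$\int f_p\to8\pi\sqrt e$, and
$\norm{w_p}_\infty\ge\int f_pw_p\big/\int f_p\to\sqrt e$. Finally,
Proposition~\ref{conc} shows that the whole mass of $f_p$ goes to $x^\pm$.
\end{proof}

\section{The Green's function limit}\label{S5}

Let $v_p:=pu_p$ and $V:=8\pi\sqrt e\,(G(\cdot,x^+)-G(\cdot,x^-))$. For the moment
the points $x^\pm$ may coincide or lie on $\partial\Omega$; in the latter case the
corresponding Green's function is zero.

\begin{Prop}\label{conv}
We have $v_p\to V$ in $C^2_{\rm loc}(\overline\Omega\setminus\{x^+,x^-\})$.
\end{Prop}

\begin{proof}
For $x\ne x^\pm$, the function $G(x,\cdot)$ is integrable and is continuous at
$x^\pm$. By Theorem~\ref{T1} and Proposition~\ref{conc},
$v_p(x)=\G f_p^+(x)-\G f_p^-(x)\to V(x)$. Moreover $v_p$ is locally bounded in
$\overline\Omega\setminus\{x^+,x^-\}$, vanishes on $\partial\Omega$ and solves
$-\Delta v_p=p^{1-p}|v_p|^{p-1}v_p$. The nonlinearities
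$t\mapsto p^{1-p}|t|^{p-1}t$ tend to zero in $C^1_{\rm loc}(\IR)$. So the local
$W^{2,s}$ and Schauder estimates, in the interior and at the boundary, bound $v_p$
in $C^{2,1/2}_{\rm loc}(\overline\Omega\setminus\{x^+,x^-\})$. The claim follows
by compactness.
\end{proof}

Put $\Phi_p:=\frac{p^2}{p+1}|u_p|^{p+1}$. By \eqref{nehari} and
Proposition~\ref{conc},
\begin{equation}\label{Phi}
\Phi_p\rightharpoonup8\pi e\,(\delta_{x^+}+\delta_{x^-}),\qquad
\Phi_p\to0\ \text{ locally uniformly in }\overline\Omega\setminus\{x^+,x^-\}.
\end{equation}
We have $\nabla\Phi_p=-\Delta v_p\,\nabla v_p$. Multiplying by $x-y$ and
integrating over a piecewise smooth $D\subset\Omega$, we get the Pohozaev identity
\begin{equation}\label{poho}
2\int_D\Phi_p=\int_{\partial D}(x-y)\cdot T_p,\qquad
T_p:=\partial_\nu v_p\,\nabla v_p-\tfrac12|\nabla v_p|^2\nu+\Phi_p\nu ,
\end{equation}
for every $y\in\IR^2$. On $\partial\Omega$ we have
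$T_p=\frac12(\partial_\nu v_p)^2\nu$.

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{The points are distinct and interior.} Suppose not. Then one of them, say
$x_0$, lies on $\partial\Omega$ or coincides with the other. In either case $V$ is
zero or is a multiple of one Green's function with pole away from $x_0$. So
$\nabla V$ is bounded near $x_0$.

Apply \eqref{poho} in $D=\Omega\cap B(x_0,r)$, with $r$ small. If $x_0\in\Omega$,
take $y=x_0$. If $x_0\in\partial\Omega$, take $y=x_0+r\nu(x_0)$. Then
$(x-y)\cdot\nu(x)=-r+O(r^2)<0$ on $\partial\Omega\cap B(x_0,r)$, so this part of
the boundary contributes a nonpositive term. In both cases \eqref{Phi} and
Proposition~\ref{conv} give
\[
16\pi e\le\limsup\ 2r\int_{\Omega\cap\partial B(x_0,r)}|T_p|
\le Cr\int_{\Omega\cap\partial B(x_0,r)}|\nabla V|^2\le Cr^2,
\]
with $C$ independent of $r$. This is false for small $r$.

\smallskip
\emph{The system.} Since \eqref{poho} holds for all $y$, we have
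$\int_{\partial D}T_p=0$. Take $D=B(x^+,r)$ and write $V=8\pi\sqrt e\,W$, where
\[
W=-\tfrac1{2\pi}\log|x-x^+|+h,\qquad h:=H(\cdot,x^+)-G(\cdot,x^-).
\]
On $\partial D$ we have $\nabla W=-\frac\nu{2\pi r}+\nabla h$. Letting
$p\to+\infty$, we obtain
\begin{align*}
0&=\int_{\partial D}\Bigl(\partial_\nu W\,\nabla W-\tfrac12|\nabla W|^2\nu\Bigr)\\
&=\int_{\partial D}\Bigl(\frac\nu{8\pi^2r^2}-\frac{\nabla h}{2\pi r}+O(1)\Bigr)
=-\nabla h(x^+)+O(r).
\end{align*}
Hence $\nabla h(x^+)=0$, which is the first line of \eqref{system}. The second
follows on replacing $u_p$ by $-u_p$.

\smallskip
\emph{The nodal line.} Each Green's function has flux $-1$ through
$\partial\Omega$, so $\int_{\partial\Omega}\partial_\nu V=0$. On the other hand,
\eqref{poho} with $D=\Omega$ gives in the limit
$32\pi e=\frac12\int_{\partial\Omega}(x\cdot\nu)(\partial_\nu V)^2$, so
$\partial_\nu V\not\equiv0$. Thus $\partial_\nu V$ takes both signs on
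$\partial\Omega$, and so does $\partial_\nu u_p$ for large $p$. Consequently $u_p$
takes both signs in every collar $\{x\in\Omega:d(x,\partial\Omega)<\eta\}$. If
$\partial\Omega$ is connected, the thin collars are connected, so each of them
contains a zero of $u_p$. Hence $NL_p$ meets $\partial\Omega$.
\end{proof}

\begin{Rem}
The Liouville profiles were not used, but they follow at once. Let
$\eps_p^{-2}:=p\norm{u_p^\pm}_\infty^{p-1}$ and
$z_p(x):=p\bigl(u_p(x_p^\pm+\eps_px)/u_p(x_p^\pm)-1\bigr)$. In a fixed disc around
$x^\pm$ the opposite part of $u_p$ is $O(1/p)$, so
$|u_p|\le\norm{u_p^\pm}_\infty$ there. Hence $z_p\le z_p(0)=0$ and
$|\Delta z_p|\le1$ on discs that exhaust $\IR^2$. By Harnack's inequality and
elliptic estimates, $z_p$ is precompact in $C^2_{\rm loc}(\IR^2)$. Every limit
solves $-\Delta z=e^z$, and $\int e^z<\infty$ by \eqref{basic} and Fatou's lemma.
The classification in \cite{CL} gives $z=-2\log(1+|x|^2/8)$.
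\end{Rem}

\section{A nodal line that avoids the boundary}\label{S6}

In this section $u_p$ are least energy nodal solutions, and we use the following
known facts about them.
\begin{enumerate}
\item[(i)] They satisfy $p\int_\Omega|\nabla u_p|^2\to16\pi e$
\cite[Theorem 1]{GGP}.
\item[(ii)] They have exactly two nodal domains and Morse index two \cite{BW}.
\item[(iii)] The quantity $p(\norm{u_p^+}_\infty-\norm{u_p^-}_\infty)$ is bounded
\cite[Theorem 1.2]{CCZ2}.
\item[(iv)] The pair $(x^+,x^-)$ minimizes $2G(x,y)-H(x,x)-H(y,y)$
\cite[Corollary 1.7]{CCZ2}.
\end{enumerate}
By (i)--(iii), all the hypotheses of \cite[Theorem 9]{GGP} hold along a
subsequence. In terms of the inner radius $r(x):=e^{2\pi H(x,x)}$, (iv) says that
$(x^+,x^-)$ maximizes
\[
\Pi(x,y):=r(x)\,r(y)\,e^{-4\pi G(x,y)} .
\]

\subsection{The domain}
Identify $\IR^2$ with $\mathbb C$ and let $\sigma(z):=1/\bar z$. Put
$a=\frac9{10}$, $\rho=\frac1{20}$, $\delta=10^{-5}$, and
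\[
D:=B(a,\rho),\qquad D':=\sigma(D)=B(b,\rho'),\qquad
A:=\{1-\delta<|z|<(1-\delta)^{-1}\}.
\]
Note that $\rho/\rho'=a^2-\rho^2\in(\frac45,1)$. Let $P$ be the Poisson kernel of
$D$. Both $P(a,\cdot)$ and $P(\sigma b,\cdot)$ have integral one, so there is
$g\in\partial D$ with
\begin{equation}\label{gate}
P(a,g)=P(\sigma b,g).
\end{equation}
Join $g$ to the inner circle of $A$ by a smooth simple arc $\ell$ which, apart
from its endpoints, lies in $\{\frac12<|z|<1-\delta\}\setminus\overline D$.

Let $\Omega_0:=A\cup D\cup D'$. Thicken $\ell$ and $\sigma\ell$ into two
channels, exchanged by $\sigma$, and round the corners. For small $\eps$ this
gives a smooth doubly connected domain $\Omega_\eps=\sigma(\Omega_\eps)$ with
$\Omega_0\subset\Omega_\eps\subset\{\frac12<|z|<2\}$, such that
$\Omega_\eps\setminus\Omega_0$ lies within distance $\eps$ of
$\ell\cup\sigma\ell$. We write $G_\eps,r_\eps,\Pi_\eps$ for the objects attached to
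$\Omega_\eps$. For $\eps=0$, we set $G_0=0$ between different components.

\subsection{Position of the peaks}

\begin{Lem}\label{peaks}
As $\eps\to0$, the maximum points of $\Pi_\eps$ tend to the set
$\{(a,b),(b,a)\}$.
\end{Lem}

\begin{proof}
For $y$ in a compact subset of $\Omega_0$, the function
$G_\eps(\cdot,y)-G_0(\cdot,y)$ is harmonic in $\Omega_0$. Its boundary values are
uniformly bounded, by comparison with the Green's function of $B(0,2)$, and they
vanish outside four shrinking arcs. So it tends to zero locally uniformly, and
$\Pi_\eps\to\Pi_0$ locally uniformly in $\Omega_0\times\Omega_0$. In particular
$\liminf\max\Pi_\eps\ge\Pi_0(a,b)=\rho\rho'>\frac1{400}$.

The inner radius increases with the domain, so $r_\eps\le2$. If $\xi$ is on the
outer boundary of $\Omega_\eps$, filling the hole and applying Koebe's theorem
gives $r_\eps(x)\le4|x-\xi|$. If $\xi$ is on the inner boundary, then
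$r_\eps(x)=|x|^2r_\eps(\sigma x)\le4|x|^2|\sigma x-\sigma\xi|\le16|x-\xi|$. Hence,
for small $\eps$, both points of a maximizing pair are at distance at least
$1/12800$ from $\partial\Omega_\eps$. A disc of this radius does not fit in
$\overline A$. So every limit $(x,y)$ of maximizing pairs belongs to
$(D\cup D')^2$, and $\Pi_0(x,y)\ge\rho\rho'$.

In the unit disc, $\Pi(x,y)=\alpha\beta/(\alpha+\beta)\le\frac45$, where
$\alpha=(1-|x|^2)(1-|y|^2)\le1$ and $\beta=|x-y|^2\le4$. If $x$ and $y$ were in
the same disc, scaling would give $\Pi_0(x,y)\le\frac45\rho'^2<\rho\rho'$. So they
are in different discs. Then $\Pi_0(x,y)=r_0(x)r_0(y)\le\rho\rho'$, with equality
only at the two centers.
\end{proof}

\subsection{Sign of the limit on two circles}
Let $t:=1-\delta/2$ and $\gamma:=\{|z|=t\}$. Both $\gamma$ and $\sigma\gamma$ lie
in $A$.

\begin{Lem}\label{sign}
If $x_\eps\to a$ and $y_\eps\to b$, then for small $\eps$ the function
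$G_\eps(\cdot,x_\eps)-G_\eps(\cdot,y_\eps)$ is positive on $\gamma$ and negative
on $\sigma\gamma$.
\end{Lem}

\begin{proof}
Put $k:=G_\eps(\cdot,a)$ and $M:=\max_\gamma k$. By the maximum principle,
\[
k(z)\le M\,\frac{\log(2/|z|)}{\log(2/t)}\quad\text{in }\Omega_\eps\cap\{|z|>t\}.
\]
Hence $k\circ\sigma\le\theta M$ on $\gamma$, with $\theta<1$ independent of
$\eps$. The function $k-k\circ\sigma$ is the Green's function of
$\Omega_\eps\cap B(0,1)$ with pole $a$. It is therefore positive and harmonic in
$\{1-\delta<|z|<1\}$, and its maximum on $\gamma$ is at least $(1-\theta)M$. By
Harnack's inequality,
\begin{equation}\label{gap}
k-k\circ\sigma\ge cM\quad\text{on }\gamma,
\end{equation}
with $c>0$ independent of $\eps$.

For $\xi\in A$, the function $G_\eps(\xi,\cdot)$ is positive and harmonic in $D$,
and it vanishes on $\partial D$ outside an arc shrinking to $g$. By \eqref{gate},
$P(x_\eps,\cdot)/P(a,\cdot)$ and $P(\sigma y_\eps,\cdot)/P(a,\cdot)$ tend to $1$
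uniformly on this arc. Poisson's formula gives, uniformly for $\xi\in A$,
\[
G_\eps(\xi,x_\eps)=(1+o(1))\,k(\xi),\qquad
G_\eps(\xi,y_\eps)=G_\eps(\sigma\xi,\sigma y_\eps)=(1+o(1))\,k(\sigma\xi).
\]
Since $k\le M$ on $\gamma\cup\sigma\gamma$, the claim follows from \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemmas~\ref{peaks} and~\ref{sign}, we can fix $\Omega=\Omega_\eps$ so that, for
every maximum point $(x,y)$ of $\Pi_\eps$, the function $G(\cdot,x)-G(\cdot,y)$
has opposite strict signs on $\gamma$ and $\sigma\gamma$. Take any sequence of
least energy nodal solutions with $p\to+\infty$. By (i), (iv) and
Theorem~\ref{T2}, after passing to a subsequence and possibly changing the sign,
$u_p>0$ on $\gamma$ and $u_p<0$ on $\sigma\gamma$.

By (ii) the set $\{u_p<0\}$ is connected. It contains $\sigma\gamma$ and misses
$\gamma$, so $u_p\ge0$ in $\Omega\cap\{|z|\le t\}$. The strong maximum principle
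gives $u_p>0$ there. In the same way $u_p<0$ in $\Omega\cap\{|z|\ge1/t\}$. Thus
$NL_p$ lies in $\{t\le|z|\le1/t\}$, which is a compact subset of $\Omega$. As the
sequence was arbitrary, this holds for all large $p$.
\end{proof}

\end{document}
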